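\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Conf}{\mathbf{N}_{<\infty}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Unitary Intertwiners for Continuum Particle Systems:\\
a Short Proof by Triangularity}
\author{Claude}
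\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Floreani, Jansen and Wagner (2024) introduced a family of $\mathfrak{su}(1,1)$
unitaries in the $L^2$ space of the Pascal point process. They proved that these
commute with every consistent Markov semigroup for which the Pascal law is
reversible, and that one of them turns $n$-particle functions into generalized
Meixner polynomials. We give short, self-contained proofs of both theorems. The
distinguished unitary maps the functions of at most $n$ particles onto the
polynomials of degree at most $n$, and a unitary with this property has to perform
Gram--Schmidt orthogonalization. The argument needs no exponential states, no
generating functions and no knowledge of univariate Meixner polynomials.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 60J25; 60K35; 82C22; 22E60
\end{abstract}

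\section{Introduction}

Many self-dualities of interacting particle systems come from operators that commute
with the dynamics \cite{GKRV}. For the symmetric inclusion process on a graph,
Carinci, Franceschini, Giardin\`a, Groenevelt and Redig \cite{CFGGR} traced the
self-duality with Meixner polynomials back to a unitary symmetry built from the Lie
algebra $\mathfrak{su}(1,1)$. In the continuum, self-duality takes the form of an
intertwining relation \cite{FJRW}. Products of negative binomial laws become the law
of the Pascal point process, and products of Meixner polynomials become
infinite-dimensional orthogonal polynomials \cite{Lyt}.

Floreani, Jansen and Wagner \cite{FJW} carried the unitary symmetries over to this
setting. Their first theorem says that the unitaries commute with all consistent
Markov semigroups that are reversible for the Pascal law
(Theorem~\ref{thm:symmetry} below). Their second theorem says that a particular
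unitary $U$ sends each $n$-particle function to a multiple of the associated
orthogonal polynomial (Theorem~\ref{thm:meixner}).

Most of the work in \cite{FJW} goes into the second theorem, which is proven by
computing both sides. The action of $U$ on exponential states is expressed with
M\"obius transforms, which takes estimates on norm derivatives and operator domains.
The outcome is matched with the generating function of the univariate Meixner
polynomials, tensorized over partitions of the space, compared with a product formula
from \cite{Lyt,FJRW}, and extended by a monotone class argument. Two variants
indicated in \cite[Section~5]{FJW} skip some of these steps, at the price of
importing Lytvynov's generating functional or the lattice theorem of \cite{CFGGR}.

In this note we show that the orthogonal polynomials need not be computed at all.
With $k^+$, $k^-$, $k^0$ the raising, lowering and neutral operators, one
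differentiation gives
\begin{equation}\label{eq:intro}
  U=\e^{\sqrt p\,k^+}\,(1-p)^{k^0}\,\e^{-\sqrt p\,k^-}.
\end{equation}
The two rightmost factors act bijectively on the functions of at most $n$ particles.
The leftmost factor sums over subconfigurations, so it turns these functions into the
polynomials of degree at most $n$. An $n$-particle function is orthogonal to all
functions of fewer particles, and $U$ is unitary. Its image is therefore a polynomial
of degree $n$ orthogonal to all polynomials of lower degree, and the leading term can
be read off from \eqref{eq:intro}.

The ingredients have a history. Equation~\eqref{eq:intro} is the classical
Baker--Campbell--Hausdorff formula for $\mathfrak{su}(1,1)$, and checking such
formulas by differentiation is the method of Wei and Norman \cite{WN} and Truax
\cite{Truax}. The closest earlier works are \cite[Section~4]{CFGGR}, where the
lattice symmetry is factorized in this way, and \cite{FJW2}, which proves a version
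of the formula for the current algebra. Unitarity is a familiar source of
orthogonality relations for matrix elements, see, e.g., \cite{GMVZ}, and the passage
from factorial to orthogonal dualities by Gram--Schmidt is studied in
\cite{FRS,FJRW}. Our contribution is the observation that the triangular shape of
\eqref{eq:intro} alone identifies $Uf$, for all bounded $n$-particle functions $f$ at
once. In addition, we treat the unbounded operators in both theorems by a single
device, the comparison of Taylor coefficients. Apart from textbook measure theory and
spectral theory, the only result that we use without proof is Nelson's analytic vector
theorem.

Section~\ref{sec:setting} fixes the notation and states the theorems.
Section~\ref{sec:pascal} shows that $k^+$ and $k^-$ are adjoint.
Sections~\ref{sec:symmetry} and~\ref{sec:meixner} contain the proofs of
Theorems~\ref{thm:symmetry} and~\ref{thm:meixner}.

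\section{Setting and main results}\label{sec:setting}

The assumptions are those of \cite{FJW}. Particles live in a Borel space
$(E,\mathcal E)$. Configurations are finite sums
$\eta=\delta_{x_1}+\dots+\delta_{x_m}$, $m\in\N_0$, and their set $\Conf$ carries the
$\sigma$-algebra generated by the maps $\eta\mapsto\eta(B)$, $B\in\mathcal E$. We
write $N(\eta)=\eta(E)$ for the number of particles and $[m]=\{1,\dots,m\}$. A
function $f$ on $\Conf$ is described by $f(0)$ and the symmetric functions
\[
  f_n(x_1,\dots,x_n)=f(\delta_{x_1}+\dots+\delta_{x_n}),\qquad n\in\N.
\]
Because the points of a configuration can be enumerated measurably
\cite[Chapter~6]{LP}, $f$ is measurable if and only if every $f_n$ is.

\subsection{Pascal point process}

Fix $p\in(0,1)$ and a finite measure $\alpha$ on $E$. Put $\beta=\alpha(E)$ and
$(a)_n=a(a+1)\cdots(a+n-1)$, with $(a)_0=1$.

\begin{Definition}
The \emph{Pascal law} $\rho=\rho_{p,\alpha}$ is the probability measure on $\Conf$
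under which the particle numbers in disjoint sets are independent and
\begin{equation}\label{eq:negbin}
  \rho\bigl(\eta(B)=n\bigr)=(1-p)^{\alpha(B)}\,\frac{p^n}{n!}\,(\alpha(B))_n,
  \qquad B\in\mathcal E,\ n\in\N_0 .
\end{equation}
\end{Definition}

In particular, $N$ has finite moments of all orders. Our Hilbert space is
$\Hs=L^2(\rho)$, with $\la f,g\ra=\int\overline f g\,\dd\rho$. Let $\D_n$ be the
space of bounded measurable functions $\Conf\to\C$ that vanish on $\{N>n\}$. The
union $\D=\bigcup_n\D_n$ is dense in $\Hs$.

\subsection{Representation of the $\mathfrak{su}(1,1)$ algebra}

For measurable $F$ that is bounded on each set $\{N\le n\}$, define
\begin{gather*}
  k^+F(\eta)=\frac1{\sqrt p}\int F(\eta-\delta_x)\,\eta(\dd x),\qquad
  k^-F(\eta)=\sqrt p\int F(\eta+\delta_x)\,(\alpha+\eta)(\dd x),\\
  k^0F=(N+\beta/2)F .
\end{gather*}
These are the operators $k^\pm(\one)$, $k^0(\one)$ of \cite{FJW}; we shall not need
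other test functions. They preserve the class of functions $F$ just described, and
$k^\pm\D_n\subset\D_{n\pm1}$, where $\D_{-1}=\{0\}$. Moreover,
\begin{equation}\label{eq:comm}
  [k^0,k^\pm]=\pm k^\pm,\qquad [k^-,k^+]=2k^0 .
\end{equation}
The first relation is immediate. For the second, set
$SF(\eta)=\iint F(\eta-\delta_x+\delta_y)\,\eta(\dd x)(\alpha+\eta)(\dd y)$ and note
that $k^-k^+=S+\beta+N$, while $k^+k^-=S-N$.

For $\xi\in\C$, the operator $-\ii(\xi k^+-\overline\xi k^-)$ on $\D$ has a
self-adjoint closure $A$, see Lemma~\ref{lem:analytic}. We write
$\exp(\xi k^+-\overline\xi k^-)$ for the unitary $\exp(\ii A)$ and set
\[
  \mathrm U(\xi,\theta)=\exp\bigl(\xi k^+-\overline\xi k^-\bigr)\exp(2\ii\theta k^0),
  \qquad \xi\in\C,\ \theta\in\R .
\]
Functions of $k^0$, such as the last factor, are multiplication operators.

\subsection{Symmetries of consistent particle processes}

For measurable $f\ge0$, let $\mathcal Af(\eta)=\int f(\eta-\delta_x)\,\eta(\dd x)$.
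The following notion goes back to \cite{CGR,FJRW}.

\begin{Definition}
A Markov semigroup $(P_t)_{t\ge0}$ on $\Conf$ is called \emph{consistent} when
$P_t\mathcal Af=\mathcal AP_tf$ holds for every $t\ge0$ and every measurable $f\ge0$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem~2.3]{FJW}}]\label{thm:symmetry}
If $(P_t)_{t\ge0}$ is consistent and $\rho$ is reversible for it, then
\[
  P_t\,\mathrm U(\xi,\theta)=\mathrm U(\xi,\theta)\,P_t\quad\text{on }\Hs
\]
for all $t\ge0$, $\xi\in\C$ and $\theta\in\R$.
\end{Theorem}

\subsection{Intertwining with Meixner polynomials}

Denote by $\Pol_n\subset\Hs$ the closed span of the products
$\eta(B_1)\cdots\eta(B_j)$ with $0\le j\le n$ and $B_1,\dots,B_j\in\mathcal E$. For
bounded measurable $\varphi\colon E^n\to\C$, put
\[
  Q_n\varphi(\eta)=\int\varphi\,\dd\eta^{\otimes n}.
\]
The \emph{generalized Meixner polynomial} $I_n(\varphi)$ is $Q_n\varphi$ minus its
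orthogonal projection onto $\Pol_{n-1}$. Equivalently, it is the unique $F\in\Hs$
such that
\begin{equation}\label{eq:char}
  F-Q_n\varphi\in\Pol_{n-1}\qquad\text{and}\qquad F\perp\Pol_{n-1}.
\end{equation}

\begin{Theorem}[{\cite[Theorem~2.4]{FJW}}]\label{thm:meixner}
Let $U=\mathrm U(\operatorname{artanh}\sqrt p,0)$. Then
$U\one_{\{0\}}=(1-p)^{\beta/2}\,\one$. If $n\in\N$ and $f$ is bounded, measurable and
supported in $\{N=n\}$, then
\[
  Uf=\frac{(1-p)^{n+\beta/2}}{n!}\,I_n(f_n).
\]
\end{Theorem}

As in \cite{FJW}, the two theorems together yield the intertwining relation of
\cite{FJRW}. For $f$ as in Theorem~\ref{thm:meixner}, the $n$-particle evolution is
$p_t^{(n)}f_n=(P_tf)_n$.

\begin{Corollary}
For $(P_t)_{t\ge0}$ as in Theorem~\ref{thm:symmetry} and every bounded, measurable,
symmetric $f_n\colon E^n\to\C$, one has $P_tI_n(f_n)=I_n\bigl(p_t^{(n)}f_n\bigr)$.
\end{Corollary}

\begin{proof}
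We shall see in Section~\ref{sec:symmetry} that $P_t$ conserves $N$, so $P_tf$ is
again supported in $\{N=n\}$. Apply Theorem~\ref{thm:meixner} to both sides of
$P_tUf=UP_tf$.
\end{proof}

\section{Papangelou kernel and adjoints}\label{sec:pascal}

Identity~\eqref{eq:papangelou} below says that $p(\alpha+\eta)$ is a Papangelou
kernel for $\rho$. In \cite[Section~3]{FJW} it is derived from the Mecke formula. We
read it off from~\eqref{eq:negbin}.

\begin{Lemma}\label{lem:adjoint}
For $f,g\in\D$, we have $\la f,k^+g\ra=\la k^-f,g\ra$.
\end{Lemma}

\begin{proof}
This is the case $F(x,\eta)=\overline{f(\eta+\delta_x)}\,g(\eta)$ of the identity
\begin{equation}\label{eq:papangelou}
  \iint F(x,\eta-\delta_x)\,\eta(\dd x)\,\rho(\dd\eta)
  =p\iint F(x,\eta)\,(\alpha+\eta)(\dd x)\,\rho(\dd\eta)
\end{equation}
for bounded measurable $F$. Each side integrates $F$ against a finite measure on
$E\times\Conf$. The sets $B\times\{\eta(C_1)=m_1,\dots,\eta(C_r)=m_r\}$, $r\geq 0$,
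form a generating $\pi$-system. Each of them is a countable disjoint union of sets
\[
  B_1\times\{\eta(B_1)=n_1,\dots,\eta(B_\ell)=n_\ell\}
\]
in which $B_1,\dots,B_\ell$ partition $E$. With $w_i(n)=\rho(\eta(B_i)=n)$, the two
measures give such a set the masses
\[
  (n_1+1)\,w_1(n_1+1)\prod_{i\ge2}w_i(n_i)\qquad\text{and}\qquad
  p\,(\alpha(B_1)+n_1)\,w_1(n_1)\prod_{i\ge2}w_i(n_i),
\]
which are equal by \eqref{eq:negbin}.
\end{proof}

The lemma also shows that $k^\pm$ map null functions in $\D$ to null functions, so
they are well defined as operators in $\Hs$.

\section{Symmetries. Proof of Theorem~\ref{thm:symmetry}}\label{sec:symmetry}

Nelson's theorem \cite[Theorem~X.39]{RS} states that a symmetric operator $A$ is
essentially self-adjoint if there is a dense set of vectors $f$, lying in the domain
of all powers of $A$, each of which satisfies
$\sum_m\varepsilon^m\|A^mf\|/m!<\infty$ for some $\varepsilon>0$. We apply it as in
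\cite[Lemma~4.2]{FJW}, and draw one more conclusion from the same estimate.

\begin{Lemma}\label{lem:analytic}
Let $\xi\in\C$ and $X=\xi k^+-\overline\xi k^-$. Then $-\ii X$ is essentially
self-adjoint on $\D$. For $f\in\D$ and $g\in\Hs$, the function
$s\mapsto\la g,\exp(sX)f\ra$ is real analytic on $\R$, and its $m$-th derivative at
$0$ is $\la g,X^mf\ra$.
\end{Lemma}

\begin{proof}
The operator $-\ii X$ is symmetric by Lemma~\ref{lem:adjoint}. If $f\in\D_n$, then
$Xf\in\D_{n+1}$ and $\|Xf\|_\infty\le C(n+1)\|f\|_\infty$, where
$C=|\xi|(p^{-1/2}+\beta+1)$. Iterating, we get
\[
  \|X^mf\|\le C^m(n+1)_m\|f\|_\infty\le 2^n\|f\|_\infty\,(2C)^m\,m! .
\]
Thus Nelson's theorem applies. The $m$-th derivative of $\la g,\exp(sX)f\ra$ is
$\la g,\exp(sX)X^mf\ra$. It is bounded by $\|g\|\,\|X^mf\|$ uniformly in $s$, so
analyticity follows from Taylor's theorem.
\end{proof}

The next proof follows the outline of \cite[Section~4]{FJW}. Two moments replace the
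moment problem used there, and Lemma~\ref{lem:analytic} replaces the discussion of
domains and spectral projections.

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Since $\mathcal A\one=N$ and $\mathcal A^2\one=N^2-N$, consistency gives $P_tN=N$ and
$P_tN^2=N^2$. So under $P_t(\eta,\cdot)$, the particle number has mean $N(\eta)$ and
variance zero: it is conserved. Hence $P_t$ preserves $\D$ and commutes with
$\exp(2\ii\theta k^0)$.

By reversibility, $P_t$ is a self-adjoint contraction on $\Hs$. On $\D$ it commutes
with $k^+=p^{-1/2}\mathcal A$, hence with $k^-$ by Lemma~\ref{lem:adjoint}, hence
with $X=\xi k^+-\overline\xi k^-$. For $f\in\D$ and $g\in\Hs$, the analytic functions
\[
  s\mapsto\la P_tg,\exp(sX)f\ra\qquad\text{and}\qquad s\mapsto\la g,\exp(sX)P_tf\ra
\]
therefore have the same derivatives at $0$, and so they coincide. Taking $s=1$ shows
that $P_t$ commutes with $\exp(X)$ on $\D$, and by density on $\Hs$.
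\end{proof}

\section{Triangularity of the unitary. Proof of Theorem~\ref{thm:meixner}}
\label{sec:meixner}

The symbols $\e^{\tau k^\pm}$ stand for power series, which raise no question of
convergence: for $f\in\D$, the function $(k^-)^mf$ is zero for large $m$, and
$(k^+)^mF$ vanishes on $\{N<m\}$ for every $F$. We first prove the classical
factorization in our setting.

\begin{Proposition}\label{prop:factor}
Let $X=k^+-k^-$, $t\in\R$, $\tau=\tanh t$ and $c=\cosh t$. For every $f\in\D$,
\[
  \exp(tX)f=\e^{\tau k^+}\,c^{-2k^0}\,\e^{-\tau k^-}f
  \qquad\rho\text{-almost everywhere.}
\]
\end{Proposition}

\begin{proof}
Put $h_t=c^{-2k^0}\e^{-\tau k^-}f$ and $u_t=\e^{\tau k^+}h_t$. On each set
$\{N\le n\}$, these are finite linear combinations of fixed bounded functions, with
coefficients that are real analytic in $t\in\R$. So we may differentiate term by
term, and $\partial_t$ commutes with $k^\pm$. From $c'=\tau c$,
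$\tau'=c^{-2}=1-\tau^2$ and $k^-c^{-2k^0}=c^{-2}c^{-2k^0}k^-$, we get
\[
  \partial_th_t=-(2\tau k^0+k^-)h_t .
\]
Induction on $m$ in \eqref{eq:comm} gives
$[k^-,(k^+)^m]=(k^+)^{m-1}\bigl(2mk^0+m(m-1)\bigr)$. Multiplying by $\tau^m/m!$ and
summing, we find
\[
  k^-\e^{\tau k^+}=\e^{\tau k^+}\bigl(k^-+2\tau k^0+\tau^2k^+\bigr).
\]
Consequently,
\[
  \partial_tu_t=\e^{\tau k^+}\bigl((1-\tau^2)k^+-2\tau k^0-k^-\bigr)h_t=Xu_t ,
\]
and so $\partial_t^mu_t=X^mu_t$ for all $m$.

Let $g\in\D$. Since $u_0=f$, the real analytic function
$t\mapsto\int\overline g\,u_t\,\dd\rho$ has $m$-th derivative $\la g,X^mf\ra$ at $0$.
By Lemma~\ref{lem:analytic}, it equals $\la g,\exp(tX)f\ra$ for all $t$. As $g$ is
arbitrary, $u_t=\exp(tX)f$ almost everywhere on each set $\{N\le n\}$.
\end{proof}

Now let $K=\e^{\sqrt p\,k^+}$. The operator $(\sqrt p\,k^+)^j/j!$ sums over all ways
of deleting $j$ particles, so
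\begin{equation}\label{eq:K}
  Kf(\delta_{x_1}+\dots+\delta_{x_m})
  =\sum_{J\subset[m]}f\Bigl(\sum_{j\in J}\delta_{x_j}\Bigr).
\end{equation}
This is the $K$-transform \cite{KK}; its expression as an exponential is noted in
\cite{CGR,FJW}. The next lemma is the usual change of basis between powers and
falling factorials.

\begin{Lemma}\label{lem:K}
For $n\in\N_0$, the space $K\D_n$ is a dense subspace of $\Pol_n$. If $n\ge1$ and
$f\in\D_n$ is supported in $\{N=n\}$, then
\begin{equation}\label{eq:leading}
  Q_nf_n-n!\,Kf\in K\D_{n-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi\colon E^n\to\C$ be bounded and measurable. At
$\eta=\delta_{x_1}+\dots+\delta_{x_m}$, the value of $Q_n\varphi$ is the sum of
$\varphi(x_{i_1},\dots,x_{i_n})$ over all $(i_1,\dots,i_n)\in[m]^n$. Sorting the
terms by the set $J=\{i_1,\dots,i_n\}$ and comparing with \eqref{eq:K}, we obtain
$Q_n\varphi=K\widehat\varphi$, where
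\[
  \widehat\varphi(\delta_{y_1}+\dots+\delta_{y_r})
  =\sum_{\sigma\colon[n]\to[r]\text{ onto}}\varphi(y_{\sigma(1)},\dots,y_{\sigma(n)}).
\]
Clearly $\widehat\varphi\in\D_n$. If $\varphi=f_n$, then $\widehat\varphi=n!\,f$ on
$\{N=n\}$, which proves \eqref{eq:leading}.

The space $K\D_0$ consists of the constants. By the above and induction on $n$, the
space $K\D_n$ is spanned by the constants and the functions $Q_j\varphi$ with
$1\le j\le n$. The products that define $\Pol_n$ correspond to
$\varphi=\one_{B_1\times\dots\times B_j}$. They have the same closed span as all the
$Q_j\varphi$. Indeed, by Cauchy--Schwarz,
$\|Q_j\varphi\|\le\|\varphi\|_{L^2(\mu_j)}$ for the finite measure
$\mu_j=\int N(\eta)^j\,\eta^{\otimes j}\,\rho(\dd\eta)$ on $E^j$, and indicators of
rectangles span a dense subspace of $L^2(\mu_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meixner}]
At $t=\operatorname{artanh}\sqrt p$ we have $\tau=\sqrt p$ and $c^{-2}=1-p$, so
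Proposition~\ref{prop:factor} reads
\[
  U=KT\quad\text{on }\D,\qquad T=(1-p)^{k^0}\,\e^{-\sqrt p\,k^-}.
\]
In particular, $U\one_{\{0\}}=(1-p)^{\beta/2}K\one_{\{0\}}=(1-p)^{\beta/2}\,\one$.

Let $f\in\D_n$ be supported in $\{N=n\}$, $n\geq1$, and put
$\gamma=(1-p)^{n+\beta/2}$. We check the two conditions in~\eqref{eq:char}. First,
$Tf-\gamma f\in\D_{n-1}$, and so Lemma~\ref{lem:K} gives
\[
  \frac{n!}{\gamma}\,Uf-Q_nf_n\in K\D_{n-1}\subset\Pol_{n-1}.
\]
Second, $T$ maps $\D_{n-1}$ onto itself, with inverse
$\e^{\sqrt p\,k^-}(1-p)^{-k^0}$. Hence $U\D_{n-1}=K\D_{n-1}$, which is dense in
$\Pol_{n-1}$. Now $f\perp\D_{n-1}$ because the supports are disjoint, and $U$ is
unitary, so
\[
  Uf\perp\Pol_{n-1}.
\]
Therefore $(n!/\gamma)\,Uf=I_n(f_n)$.
\end{proof}

\begin{Remark}
Moving $(1-p)^{k^0}$ to the right in $U=KT$, we obtain, for $f$ as in
Theorem~\ref{thm:meixner},
\[
  I_n(f_n)=n!\,K\,\e^{-\frac{\sqrt p}{1-p}k^-}f .
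\]
An explicit formula for the generalized Meixner polynomials is due to Wagner
\cite{Wag}. Here such a formula comes out as a by-product of the proof.
\end{Remark}

\end{document}
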